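\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof}~~}{\hfill$\Box$\par\bigskip}
\newenvironment{remark}{\refstepcounter{theorem}\par\medskip\noindent{\bf Remark~\thetheorem~~}}{\par\bigskip}
\newenvironment{question}{\refstepcounter{theorem}\par\medskip\noindent{\bf Question~\thetheorem~~}}{\par\bigskip}
\newcommand{\R}{{\bf R}}
\newcommand{\Sph}{{\bf S}^2}

\title{Limit Cycles of Homogeneous Quadratic\\ Vector Fields on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf\large Abstract}\end{center}

Llibre and Pessoa \cite{LP2} classified, modulo limit cycles, the phase portraits of the homogeneous quadratic vector fields on the two-dimensional sphere. They showed that limit cycles occur, and left open how many there can be. This is Hilbert's sixteenth problem for this class. The vector fields in question are those of the form $u\times Tu$, with $T$ an arbitrary real $3\times3$ matrix. A symmetric $T$ gives the Euler top, and the general equation governs the orientation of a rigid body sinking in a very viscous fluid.

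We solve this problem. {\em There are either no limit cycles or exactly two. In the second case they are antipodal and hyperbolic, one attracts, the other repels, and there are no other periodic orbits}, cf.\ Theorem \ref{main}. We also determine when they exist: in a normal form with four parameters, precisely when one parameter lies between an explicit Hopf value and a unique homoclinic value, cf.\ Theorem \ref{exist}. The consequences for the sinking body are drawn in Section \ref{sinksec}.

In Section \ref{liensec} a change of time turns the equation into a system of Li\'enard type. The main new ingredient is a factorization of a cubic polynomial in Section \ref{levelsec}. It yields the inequalities with which Section \ref{countsec} fixes the sign of the characteristic exponent of every limit cycle. Readers who want only the upper bound can stop there. Each section closes with a subsection on earlier work.

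\section{Reduction to a Li\'enard System}
\label{liensec}

\subsection{The Vector Field}
Let $X$ be a vector field on $\R^3$ whose components are quadratic forms, and which is tangent to the unit sphere $\Sph$. Then $\langle X(u),u\rangle=0$ for all $u$. The gradient of this identity, combined with Euler's relation, gives $3X+u\times\operatorname{curl}X=0$. Since $\operatorname{curl}X$ is linear in $u$, the differential equation has the form
\begin{equation}
\dot u=u\times Tu,\qquad u\in\Sph .
\label{eq}
\end{equation}
Its singular points are the unit eigenvectors of $T$. If $u(t)$ is a solution then so is $-u(-t)$, so the antipodal map permutes the orbits and reverses time.

We call $T$ {\em equivalent} to the matrices $\alpha\,\Omega T\Omega^{-1}+\beta$, where $\alpha\neq0$ and $\beta$ are real numbers and $\Omega$ is orthogonal. Equivalent matrices have congruent phase portraits, up to the direction of time. A {\em limit cycle} is a periodic orbit which is isolated among the periodic orbits. It is {\em hyperbolic} if the derivative of its return map differs from $1$.

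We use the Poincar\'e--Bendixson theorem, the Bendixson--Dulac criterion, and the following standard facts about planar flows, cf.\ \cite[Ch.~3]{Perko}. A periodic orbit surrounds a singular point and meets a transversal arc at most once. The derivative of its return map is the exponential of the time integral of the divergence. A homoclinic loop to a hyperbolic saddle with negative trace attracts the nearby orbits on the side where its return map is defined.

\subsection{Longitude and Latitude}
Let $v$ be a unit eigenvector of $T$. Subtracting the eigenvalue, we arrange that $Tv=0$. Take a positive orthonormal basis $e_1,e_2,v$ and write
\[
e(\theta)=\cos\theta\,e_1+\sin\theta\,e_2,\qquad
u=\cos y\;e(\theta)+\sin y\;v,\qquad |y|<\pi/2 .
\]
Define $p,q,b$ by $Te=p\,e+q\,e'+b\,v$, where the prime denotes $d/d\theta$. Then $p$ and $q$ are quadratic forms, and $b$ is a linear form, in $(\cos\theta,\sin\theta)$. Moreover
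\begin{equation}
q=\mu+p'/2,\qquad \mu:=(\langle Te_1,e_2\rangle-\langle Te_2,e_1\rangle)/2 .
\label{q}
\end{equation}
Expanding the cross product in (\ref{eq}) we obtain
\begin{equation}
\dot\theta=p\sin y-b\cos y,\qquad \dot y=q\cos y .
\label{polar}
\end{equation}
Let $\bar T$ be the upper left $2\times2$ block of $T$. Its eigenvalues are the two remaining eigenvalues of $T$, and $q(\theta)=0$ if and only if $e(\theta)$ is an eigenvector of $\bar T$.

\begin{lemma}
If there is a limit cycle, then $T$ has three distinct real eigenvalues.
\label{reallem}
\end{lemma}
\begin{proof}
Otherwise we can choose $v$ such that the eigenvalues of $\bar T$ are equal or nonreal. Then $q$ does not change sign, so $y$ is monotone along the orbits. A periodic orbit must then be a whole parallel, which forces $q\equiv0$. In that case the neighboring parallels are periodic orbits too.
\end{proof}

\subsection{Four Lunes}
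From now on $T$ has three distinct real eigenvalues, and $v$ belongs to the middle one. Then $\det\bar T<0$. Write $-\mu_*^2$ for the determinant of the symmetric part of $\bar T$, so that $\det\bar T=\mu^2-\mu_*^2$. We can take $\mu_*>|\mu|$. The form $p$ is indefinite, and $p'=\pm2\mu_*$ at its zeros. The four meridians on which $p=0$ divide the sphere into four open {\em lunes}, which form two antipodal pairs.

\begin{lemma}
Every periodic orbit is contained in one of the lunes.
\end{lemma}
\begin{proof}
Let $p(\theta_*)=0$. On the great circle $\langle u,e'(\theta_*)\rangle=0$, the time derivative of $\langle u,e'(\theta_*)\rangle$ equals $-b(\theta_*)\cos^2y$. If $b(\theta_*)\neq0$, the circle is crossed in one direction only, apart from the singular points $\pm v$. If $b(\theta_*)=0$, it is invariant and contains singular points. In both cases no periodic orbit meets it.
\end{proof}

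Consider a lune $\theta_-<\theta<\theta_+$. Replacing $T$ by $-T$ if necessary, we assume that $p>0$ in it. In the time variable $\tau$ with $d\tau/dt=p\cos y$, the system (\ref{polar}) becomes
\begin{equation}
\frac{d\theta}{d\tau}=\tan y-F(\theta),\qquad \frac{dy}{d\tau}=-g(\theta),
\qquad F:=\frac bp,\quad g:=-\frac qp .
\label{lien}
\end{equation}
Its divergence is $-f$, where $f:=F'$. Because $q(\theta_\pm)=\mu\mp\mu_*$, the form $q$ has exactly one zero $\theta_0$ in $(\theta_-,\theta_+)$, and $g'(\theta_0)>0$. The lune therefore contains exactly one singular point
\[
O=(\theta_0,y_0),\qquad \tan y_0=F(\theta_0).
\]
The linearization at $O$ has positive determinant and trace $-f(\theta_0)$.

\begin{lemma}
If $b\equiv0$, the lune contains no limit cycle. If $b\not\equiv0$ has a zero in $[\theta_-,\theta_+]$, the lune contains no periodic orbit and $O$ is hyperbolic.
\label{dulac}
\end{lemma}
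\begin{proof}
Let $G'=g$ and $E:=G(\theta)-\log\cos y$. Then $dE/d\tau=-gF$. If $b\equiv0$, then $E$ is a first integral whose only critical point is $O$, so no periodic orbit is isolated.

In general, the divergence of $e^{-E}$ times the vector field (\ref{lien}) equals $-e^{-E}\ell/p^2$, where
\[
\ell:=p^2(f-gF)=b'p-bp'/2+\mu\,b .
\]
The third harmonics in $b'p$ and $bp'/2$ cancel, so $\ell$ is a linear form in $(\cos\theta,\sin\theta)$. Also $\ell(\theta_\pm)=(\mu\pm\mu_*)\,b(\theta_\pm)$. Recall that $\theta_+-\theta_-<\pi$. If $b\not\equiv0$ has a zero in $[\theta_-,\theta_+]$, then $b(\theta_-)b(\theta_+)\le0$ and these two values are not both zero. Hence $\ell(\theta_-)\ell(\theta_+)\geq0$, again not both zero, and $\ell$ has no zero in $(\theta_-,\theta_+)$. The Bendixson--Dulac criterion excludes periodic orbits, and $f(\theta_0)=\ell(\theta_0)/p(\theta_0)^2\neq0$.
\end{proof}

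\subsection{A Normal Form}
Suppose that there is a limit cycle. Then $b\not\equiv0$, and $b$ has two antipodal zeros. By Lemma \ref{dulac}, all periodic orbits lie in one pair of lunes $L$, $-L$, on whose closures $b$ does not vanish. We choose the sign of $T$ and the lune $L$ such that $p>0$ and $b>0$ in $L$.

After a rotation about $v$ we have $b=C\cos\theta$ with $C>0$. Then $[\theta_-,\theta_+]\subset(-\pi/2,\pi/2)$, so $p(\pi/2)<0$, and we scale $T$ to get $p(\pi/2)=-1$. Finally, the reflection $e_2\mapsto-e_2$ changes the sign of the off-diagonal entries of $\bar T$. This proves the following.

\begin{proposition}
If {\em(\ref{eq})} has a limit cycle, then $T$ is equivalent to a matrix
\begin{equation}
\begin{pmatrix}A-1&B-\mu&0\\ B+\mu&-1&0\\ C&0&0\end{pmatrix},
\qquad B\geq0,\quad C>0,\quad \mu^2<\mu_*^2=A+B^2-1 .
\label{nf}
\end{equation}
For each such matrix all periodic orbits lie in $L\cup-L$, where $L$ is the lune in which $p>0$ and $b>0$.
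\label{nfprop}
\end{proposition}

\subsection{Earlier Work}
The class (\ref{eq}) was studied by Camacho \cite{Cam} and by Llibre and Pessoa \cite{LP1,LP2}. The latter excluded limit cycles in the presence of an invariant circle \cite{LP1}, or of a nonhyperbolic singular point other than a weak focus \cite[Cor.~6]{LP2}. They also determined the centers, and reduced the question of limit cycles to two families of vector fields. Lemma \ref{reallem} is essentially known, from these papers and from \cite{GGM}. We do not use the normal forms of \cite{LP2}.

\section{Points at the Same Level of $F$}
\label{levelsec}

\subsection{The Minimum of $F$}
Let $T$ be as in (\ref{nf}) and put $x=\tan\theta$. Then $p=P/(1+x^2)$ and $q=Q/(1+x^2)$, where
\[
P=A-1+2Bx-x^2,\qquad Q=Q_\mu=\mu(1+x^2)+B-Ax-Bx^2 .
\]
The lune $L$ corresponds to the bounded interval on which $P>0$. We have $F=C/w$, with
\[
w:=\frac{P}{\sqrt{1+x^2}},\qquad
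\frac{dw}{dx}=\frac{N}{(1+x^2)^{3/2}},\qquad N:=2B-(A+1)x-x^3 .
\]
From $g=-Q/P$ and $f=-CN/(w^2\sqrt{1+x^2})$ we get
\begin{equation}
g/f=R/F,\qquad R:=Q/N .
\label{ratio}
\end{equation}

At a zero of $N$ we have $2B=x(A+1+x^2)$, and therefore $P=(A+x^2-1)(1+x^2)$. If $P>0$ there, then $A+x^2>1$, and $dN/dx=-(A+1+3x^2)<0$. Thus every critical point of $w$ in our interval is a nondegenerate maximum, and there is exactly one. We call it $x_m=\tan\theta_m$. It satisfies
\begin{equation}
2B=x_m(A+1+x_m^2),\qquad A+x_m^2>1 .
\label{xm}
\end{equation}
The function $F$ decreases from $+\infty$ to $s_m:=F(\theta_m)$ on $(\theta_-,\theta_m]$, and increases to $+\infty$ on $[\theta_m,\theta_+)$. Define
\begin{equation}
\mu_H:=B-x_m=x_m(A+x_m^2-1)/2 .
\label{muH}
\end{equation}
Both $x_m$ and $\mu_H$ are positive if $B>0$ and zero if $B=0$. Also $\mu_*^2-\mu_H^2=P(x_m)>0$. Using (\ref{xm}) we find $Q(x_m)=(\mu-\mu_H)(1+x_m^2)$. Consequently:
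\begin{itemize}
\item If $\mu<\mu_H$, then $\theta_0<\theta_m$, the point $O$ is a source, and $R>0$ for $x>x_m$.
\item If $\mu=\mu_H$, the eigenvalues at $O$ are purely imaginary.
\item If $\mu>\mu_H$, then $O$ is a sink.
\end{itemize}

\subsection{An Identity}
For $s>s_m$ let $x_1(s)<x_m<x_2(s)$ be the two points at which $F=s$. They do not depend on $\mu$. Write
\[
x_1=\sinh(\sigma-\delta),\qquad x_2=\sinh(\sigma+\delta),\qquad h:=\sinh\sigma,\qquad c:=\cosh\delta>1 .
\]
Then $dc/ds>0$, and
\[
x_1+x_2=2ch,\qquad x_1x_2=h^2-c^2+1,\qquad \cosh(\sigma-\delta)\cosh(\sigma+\delta)=c^2+h^2 .
\]
For $x=\sinh\xi$ we have $w=(A+2B\sinh\xi)/\cosh\xi-\cosh\xi$. The addition formulas give
\begin{align*}
w(x_2)-w(x_1)&=\frac{2\sinh\delta}{c^2+h^2}\left[2Bc-h(A+c^2+h^2)\right],\\
w(x_2)+w(x_1)&=2\cosh\sigma\left[\frac{Ac+2Bh}{c^2+h^2}-c\right].
\end{align*}
The first expression vanishes. Using this to eliminate $B$ from the second, we obtain
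\begin{equation}
h(A+c^2+h^2)=2Bc,\qquad w(x_1)=w(x_2)=\frac{\cosh\sigma}{c}\,(A+h^2-c^2).
\label{pair}
\end{equation}
In particular $A+h^2>c^2$. It follows that $h>0$ if $B>0$, and $h=0$ if $B=0$. We introduce
\begin{equation}
\Delta:=A+c^2+3h^2,\qquad \zeta:=\frac{A+h^2-c^2}{\Delta},\qquad \nu:=\frac{1+\zeta}{2},
\label{zeta}
\end{equation}
\begin{equation}
\kappa=\kappa(s):=B-h\left[c+\zeta\,(c-1/c)\right].
\label{kappa}
\end{equation}
Note that $0<\zeta<1$ and $1-\zeta=2(c^2+h^2)/\Delta$.

\begin{lemma}
As polynomials in $x$,
\begin{equation}
Q_\kappa-\nu N=(x-x_1)(x-x_2)\left(\nu x+\zeta h/c\right).
\label{id}
\end{equation}
\end{lemma}
\begin{proof}
The first two factors multiply to $x^2-2chx+h^2-c^2+1$. Subtract the right side from the left side. The coefficient of $x^3$ is zero. The coefficient of $x^2$ is $\kappa-B+(1+\zeta)ch-\zeta h/c$, which vanishes by (\ref{kappa}). The coefficient of $x$ is
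\[
-A+\nu(A-h^2+c^2)+2\zeta h^2=\tfrac12\left[\zeta\Delta-(A+h^2-c^2)\right]=0 .
\]
By (\ref{kappa}) and (\ref{pair}), the constant term is
\[
(1-\zeta)B-ch-\zeta h^3/c=\frac{h}{2c}\left[A+h^2-c^2-\zeta\Delta\right]=0 .
\]
\end{proof}

\subsection{Monotonicity}
Let $\lambda_i(s):=R(x_i(s))/s$. By (\ref{ratio}) this is the value of $g/f$ at $x_i(s)$.

\begin{proposition}
\begin{itemize}
\item[{\em i)}] $\lambda_2(s)-\lambda_1(s)$ has the sign of $\kappa(s)-\mu$.
\item[{\em ii)}] If $B=0$ then $\kappa\equiv0$. If $B>0$ then $\kappa$ decreases strictly from $\mu_H$ to $0$ on $(s_m,\infty)$.
\item[{\em iii)}] Let $B>0$ and $0<\mu<\mu_H$, and define $s_*$ by $\kappa(s_*)=\mu$. Then $\lambda_2$ is positive on $(s_m,\infty)$ and decreasing on $[s_*,\infty)$.
\end{itemize}
\label{mono}
\end{proposition}
\begin{proof}
i) By (\ref{id}),
\[
R(x_i)=\nu+(\mu-\kappa)(1+x_i^2)/N(x_i),
\]
and $N(x_1)>0>N(x_2)$.

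ii) If $B=0$ then $h=0$ and $\kappa=0$. Let $B>0$, take $c$ as the independent variable, and write $\partial=c\,d/dc$. Differentiating the first equation in (\ref{pair}) and eliminating $B$ gives $\partial h=\zeta h>0$. Then (\ref{zeta}) gives
\[
\partial\zeta=-\frac{2c^2(1+\zeta)+2h^2\zeta(3\zeta-1)}{\Delta}
\geq-(1+\zeta)\,\frac{2(c^2+h^2)}{\Delta}=\zeta^2-1>-1 ,
\]
where we used that $\zeta(3\zeta-1)\le1+\zeta$ for $0<\zeta<1$. Therefore
\[
\partial\left[c+\zeta(c-1/c)\right]=c+\zeta(c+1/c)+(c-1/c)\,\partial\zeta>0 .
\]
So $B-\kappa$ is the product of two positive, strictly increasing functions. As $s\to s_m$ we have $c\to1$ and $h\to x_m$, hence $\kappa\to\mu_H$. As $s\to\infty$, the points $x_1,x_2$ tend to the zeros of $P$. Then $ch\to B$, and $\zeta\to0$ by (\ref{pair}), hence $\kappa\to0$.

iii) Positivity was noted after (\ref{muH}). Because $x_2$ increases with $s$, it suffices to prove that $dR/dx<0$ at $x_2(s)$ whenever $\kappa(s)\le\mu\le\mu_H$. For fixed $s$ this derivative is an affine function of $\mu$, so we need only check the two endpoints.

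For $\mu=\kappa(s)$, the identity (\ref{id}) yields
\[
\frac{dR}{dx}(x_2)=\frac{(x_2-x_1)(\nu x_2+\zeta h/c)}{N(x_2)}<0 ,
\]
since $x_2>x_m>0$ and $h>0$.

For $\mu=\mu_H$, put $M(x):=A+x_m^2+x_mx$. By (\ref{xm}),
\[
Q=-(x-x_m)M,\qquad N=-(x-x_m)(M+1+x^2).
\]
For $x>x_m$ we have $M>0$ and $1/R=1+(1+x^2)/M$. The derivative of $1/R$ has the sign of $2x(A+x_m^2)+x_mx^2-x_m$, which is positive because $A+x_m^2>1$.
\end{proof}

\subsection{Earlier Work}
The comparison of $g/f$ at two points with the same value of $F$ is the hypothesis in Coppel's uniqueness theorem for Li\'enard systems \cite{Cop}. The difficulty lies in verifying it for all values of the parameters. To our knowledge the identity (\ref{id}), which does this for (\ref{eq}), is new.

\section{The Number of Limit Cycles}
\label{countsec}

\subsection{Folding a Periodic Orbit}
Let $T$ be as in (\ref{nf}) and let $\Gamma$ be a periodic orbit of (\ref{lien}) in $L$. The two halves of the isocline $\tan y=F(\theta)$, on either side of $O$, are transversal arcs. Hence $\theta$ has only two critical points on $\Gamma$. So $\Gamma$ consists of two graphs over one $\theta$-interval, one above and one below the isocline.

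By Green's formula, the integral of $f\,d\theta\,dy$ over the interior of $\Gamma$ is zero. Therefore the line $\theta=\theta_m$ cuts $\Gamma$ into a left and a right arc. The map $(\theta,y)\mapsto(s,y)$, with $s=F(\theta)$, sends these to arcs $\Gamma_1$ and $\Gamma_2$ with the same endpoints on the line $s=s_m$. The arc $\Gamma_i$ consists of the graphs of two continuous functions $y_i^\pm$ on an interval $[s_m,s_i]$. They meet at $(s_i,\arctan s_i)$, and for $s_m<s<s_i$ they satisfy
\begin{equation}
y_i^-<\arctan s<y_i^+,\qquad \frac{dy_i^\pm}{ds}=\frac{\lambda_i(s)}{s-\tan y_i^\pm}.
\label{fold}
\end{equation}
The first inequalities also hold at $s=s_m$. Green's formula now says that the two arcs bound equal areas:
\begin{equation}
\int_{s_m}^{s_1}(y_1^+-y_1^-)\,ds=\int_{s_m}^{s_2}(y_2^+-y_2^-)\,ds .
\label{area}
\end{equation}

Let $\bar s:=\min(s_1,s_2)$, and on $[s_m,\bar s]$ define $z^\pm:=\pm(y_1^\pm-y_2^\pm)$. Then $z^\pm(s_m)=0$, and $z^\pm(\bar s)$ has the sign of $s_1-s_2$. If $z^+$ and $z^-$ were both positive on $(s_m,\bar s)$, we would have $s_1\geq s_2$, and the left side of (\ref{area}) would exceed the right side. The same argument applies with the opposite signs. Thus
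\begin{equation}
\mbox{$z^+$ and $z^-$ are neither both positive nor both negative throughout $(s_m,\bar s)$.}
\label{cross}
\end{equation}

Subtracting the equations (\ref{fold}) we obtain
\begin{equation}
\frac{dz^\pm}{ds}=k^\pm z^\pm+\frac{\lambda_2-\lambda_1}{|s-\tan y_1^\pm|},
\qquad
k^\pm:=\frac{\lambda_2\,D^\pm}{(s-\tan y_1^\pm)(s-\tan y_2^\pm)} .
\label{z}
\end{equation}
Here $D^\pm>0$ is the difference quotient of $\tan$ between $y_1^\pm$ and $y_2^\pm$, or the derivative if these coincide. So $k^\pm$ is $\lambda_2$ times a positive continuous function on $[s_m,\bar s)$. The $\lambda_i$ are integrable at $s_m$, because $\lambda_i\,ds=g\,d\theta$. In view of Proposition \ref{mono} i), we conclude that
\begin{equation}
\mbox{the derivative of }\ z^\pm(s)\exp\Bigl(-\int_{s_m}^sk^\pm\Bigr)\ \mbox{ has the sign of }\ \kappa(s)-\mu .
\label{sign}
\end{equation}
By (\ref{cross}), $\kappa-\mu$ must then vanish somewhere in $(s_m,\bar s)$. With Proposition \ref{mono} ii) we arrive at the following.

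\begin{proposition}
If $L$ contains a periodic orbit, then either $B=\mu=0$, or $B>0$ and $0<\mu<\mu_H$. In the second case $s_*<\bar s$.
\label{nec}
\end{proposition}

If $B=\mu=0$, then $F$ is even and $g$ is odd, so (\ref{lien}) is invariant under $(\theta,\tau)\mapsto(-\theta,-\tau)$. An orbit near a periodic one crosses the line $\theta=0$ twice and is therefore closed. In this case there are no limit cycles.

\subsection{The Characteristic Exponent}
\begin{proposition}
Let $B>0$ and $0<\mu<\mu_H$. Then every periodic orbit in $L$ is hyperbolic and attracting, and there is at most one.
\label{hyp}
\end{proposition}
\begin{proof}
By (\ref{sign}), each of $z^\pm$ is positive on $(s_m,s_*]$. It has at most one zero in $(s_*,\bar s)$, and is negative after it. If $s_1>s_2$, then $z^\pm(\bar s)>0$ and there would be no such zeros, contrary to (\ref{cross}). Hence $s_1\le s_2$ and $z^\pm(s_1)\le0$. So there are $\rho^\pm\in(s_*,s_1]$ such that
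\[
z^\pm>0\ \mbox{ on }(s_m,\rho^\pm),\qquad z^\pm(\rho^\pm)=0,\qquad z^\pm\le0\ \mbox{ on }[\rho^\pm,s_1].
\]
Put $\eta^\pm:=y_1^\pm(\rho^\pm)=y_2^\pm(\rho^\pm)$.

Because $f<0$ on the left arc and $f>0$ on the right arc, the integral of the divergence over $\Gamma$ equals $I_1-I_2$, where $I_i$ is the integral of $|f|\,d\tau$ over $\Gamma_i$. We cut each $\Gamma_i$ at the points $(\rho^\pm,\eta^\pm)$ into two end pieces and a middle piece, which may reduce to a point.

On the end pieces we use $|f|\,d\tau=|ds|/|s-\tan y|$. For $s_m<s<\rho^\pm$ the inequality $z^\pm>0$ means that
\[
|s-\tan y_1^\pm|>|s-\tan y_2^\pm| .
\]
Thus the end pieces contribute strictly less to $I_1$ than to $I_2$.

On the middle pieces $s>s_*$, so $\lambda_1(s)>\lambda_2(s)>0$. By (\ref{fold}), $y$ is strictly monotone along them. Hence they are graphs $s=\phi_i(y)$ over $[\eta^-,\eta^+]$, on which $|f|\,d\tau=|dy|/\lambda_i$.

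Since $\lambda_2>0$ everywhere, the whole arc $\Gamma_2$ is a graph $s=\phi_2(y)$, and the region between $\Gamma_2$ and the line $s=s_m$ is given by $s_m\le s\le\phi_2(y)$. The middle piece of $\Gamma_1$ lies in this region, because $z^\pm\le0$ on $[\rho^\pm,s_1]$. Therefore $s_*<\phi_1(y)\le\phi_2(y)$. Proposition \ref{mono} now gives
\[
\lambda_1(\phi_1(y))>\lambda_2(\phi_1(y))\geq\lambda_2(\phi_2(y))>0 .
\]
So the middle piece contributes no more to $I_1$ than to $I_2$. It follows that $I_1<I_2$, which means that $\Gamma$ is hyperbolic and attracting.

Two periodic orbits in $L$ would both surround $O$, and would bound an annulus without singular points. By the Poincar\'e--Bendixson theorem, a nonperiodic orbit in this annulus would approach a periodic orbit in backward time. This is impossible, since all of these attract.
\end{proof}

Propositions \ref{nfprop}, \ref{nec} and \ref{hyp}, together with the antipodal symmetry, give our main result.

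\begin{theorem}
A homogeneous quadratic vector field on $\Sph$ has either no limit cycles or exactly two. In the second case they are antipodal to each other and hyperbolic, one is attracting and the other repelling, and there are no other periodic orbits.
\label{main}
\end{theorem}

\begin{question}
Replace $\langle u,u\rangle$ by an indefinite nondegenerate quadratic form. How many limit cycles can a homogeneous quadratic vector field which preserves this form have on the corresponding hyperboloids?
\end{question}

\subsection{Earlier Work}
Folding one half of a Li\'enard system onto the other goes back to Filippov \cite{Fil}. The use of $F$ as the folding coordinate, the area argument, and the comparison of the divergence integrals piece by piece follow Coppel \cite{Cop} and later work such as \cite{DR,KS}. We included the proofs so that no variant of these theorems has to be quoted.

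We know of no previous explicit bound for the number of limit cycles of (\ref{eq}). The recent preprint \cite{OAI} bounds the number of limit cycles of a planar polynomial vector field in terms of its degree. It applies to (\ref{eq}) after stereographic projection, but does not determine the maximum. Homogeneity cannot be dropped from Theorem \ref{main}: Buzzi, Rodero and Torregrosa \cite{BRT} found nonhomogeneous quadratic vector fields on the sphere with at least four limit cycles.

\section{The Existence of the Limit Cycles}

\subsection{Two Separatrices}
In this section we fix $A$, $B>0$ and $C$ in (\ref{nf}), and vary $\mu$. The lune $L$ and the isocline do not move.

The pole $v$ is a saddle with eigenvalues $-\mu\pm\mu_*$. Near it we put $r=\cot y$ and divide (\ref{polar}) by $\sin y$. This gives the vector field
\[
(p-br)\,\frac{\partial}{\partial\theta}-q\,r(1+r^2)\,\frac{\partial}{\partial r},
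\]
which has hyperbolic saddles at $(\theta_\pm,0)$. Their eigenvectors show that $v$ has an unstable separatrix $W^u$ and a stable separatrix $W^s$ which, near $v$, lie in $L$ and satisfy
\begin{equation}
r\sim\frac{3\mu_*-\mu}{b(\theta_+)}\,(\theta_+-\theta)\quad\mbox{on }W^u,\qquad
r\sim\frac{3\mu_*+\mu}{b(\theta_-)}\,(\theta-\theta_-)\quad\mbox{on }W^s .
\label{slopes}
\end{equation}
The other two separatrices are tangent to the opposite meridians. On the isocline $r=p/b\sim2\mu_*|\theta-\theta_\pm|/b(\theta_\pm)$. As $|\mu|<\mu_*$, both $W^u$ and $W^s$ lie below the isocline near $v$. Below the isocline the orbits are graphs of solutions of
\begin{equation}
\frac{dy}{d\theta}=\frac{(\mu+p'/2)\cos y}{p\sin y-b\cos y}.
\label{graph}
\end{equation}
The denominator is negative there, so the right side is strictly decreasing in $\mu$.

For $\theta>\theta_0$ the flow crosses the isocline downward, and $y=-\pi/2$ is a solution of (\ref{graph}). Hence $W^u$ contains the graph of a solution $U_\mu$ on $(\theta_0,\theta_+)$. Similarly $W^s$ contains the graph of a solution $V_\mu$ on $(\theta_-,\theta_0)$. Both are monotone and have limits at $\theta_0$ which are at most $y_0$.

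Let $0\le\mu<\mu_H$. Because $O$ is a source, $U_\mu(\theta_0)<y_0$, and $U_\mu$ continues a little to the left of $\theta_0$. There it can be compared with $V_\mu$, and exactly one of the following holds:
\[
\mbox{a) } U_\mu>V_\mu,\qquad \mbox{b) } U_\mu=V_\mu,\qquad \mbox{c) } U_\mu<V_\mu .
\]
The separatrices depend continuously on $\mu$, so a) and c) are open conditions. Case b) is that of a homoclinic loop.

\begin{lemma}
Let $0\le\mu<\mu_H$.
\begin{itemize}
\item[{\em i)}] $L$ contains a periodic orbit if and only if {\em a)} holds.
\item[{\em ii)}] If {\em a)} or {\em b)} holds for $\mu$, then {\em a)} holds for every $\tilde\mu\in(\mu,\mu_H)$.
\item[{\em iii)}] Case {\em c)} holds for $\mu=0$, and case {\em a)} holds for $\mu$ close to $\mu_H$.
\end{itemize}
\label{sep}
\end{lemma}
\begin{proof}
i) Let $K$ be the compact part of the closure of $L$ which lies above the graphs of $U_\mu$ on $[\theta_0,\theta_+)$ and $V_\mu$ on $(\theta_-,\theta_0]$. It is bounded by $v$, these graphs, and a segment of the line $\theta=\theta_0$ on which $\theta$ decreases. Its only singular points are $v$ and $O$.

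In case a), $K$ is positively invariant and contains $W^u$. It contains no complete stable separatrix of $v$, because $W^s$ leaves $K$ in backward time. So the $\omega$-limit set of $W^u$ contains neither $v$ nor the source $O$, and is a periodic orbit.

In case c), either $V_\mu(\theta_0)=y_0$, or the same argument applies in backward time. Hence the $\alpha$-limit set of $W^s$ is $O$ or a periodic orbit in $L$. The latter is excluded by Propositions \ref{nec} and \ref{hyp}. Thus $W^s$ joins $O$ to $v$, and no periodic orbit in $L$ can surround $O$.

In case b), suppose that there is a periodic orbit in $L$. It lies inside the loop and attracts, and $\mu>0$ by Proposition \ref{nec}. The trace at $v$ is $-2\mu<0$, so the loop attracts as well. An orbit between the two then has no possible $\alpha$-limit set, a contradiction.

ii) We have $V_\mu(\theta_0)\le U_\mu(\theta_0)<y_0$, so $V_\mu$ continues to $(\theta_0,\theta_+)$ with $V_\mu\le U_\mu$. By (\ref{slopes}), $U_{\tilde\mu}>U_\mu$ near $\theta_+$ and $V_{\tilde\mu}<V_\mu$ near $\theta_-$. The monotonicity of (\ref{graph}) in $\mu$ preserves the first inequality as $\theta$ decreases, and the second as $\theta$ increases. The zero $\tilde\theta_0$ of $q$ for the parameter $\tilde\mu$ lies to the right of $\theta_0$. At $\tilde\theta_0$ we therefore have $U_{\tilde\mu}>U_\mu\geq V_\mu\geq V_{\tilde\mu}$.

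iii) For $\mu=0$ there is no periodic orbit, so a) fails. In case b) the loop is the graph of one solution of (\ref{graph}) on $(\theta_-,\theta_+)$. Folding it gives solutions $y_1^-,y_2^-$ of (\ref{fold}) on $[s_m,\infty)$, which agree at $s_m$ and both tend to $\pi/2$. Now $\lambda_2>0$, and $\lambda_2>\lambda_1$ because $\kappa>0=\mu$. By (\ref{z}), the function $z^-=y_2^--y_1^-$ is positive and increasing, so it cannot tend to zero. Hence c) holds.

For $\mu=\mu_H$ there is a return map on a short ray from $O$. By Proposition \ref{nec} it has no fixed point other than $O$. Choose a point on the ray. It returns either closer to $O$ or farther away, and does the same for nearby $\mu$. If it returned farther away, then for $\mu$ slightly above $\mu_H$, where $O$ is a sink, there would be a periodic orbit, contrary to Proposition \ref{nec}. So it returns closer. For $\mu$ slightly below $\mu_H$, where $O$ is a source, there is then a periodic orbit, and a) holds by i).
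\end{proof}

\subsection{The Interval of Existence}
The interval $[0,\mu_H)$ is connected, and a) and c) define disjoint nonempty open subsets of it. So b) holds for some $\mu_L\in(0,\mu_H)$. By Lemma \ref{sep} ii), case a) holds for all larger values and case c) for all smaller ones. Together with Propositions \ref{nfprop} and \ref{nec}, this proves the following.

\begin{theorem}
Let $B>0$, $C>0$ and $A+B^2>1$, and let $\mu_H$ be given by {\em(\ref{muH})}. There is a unique $\mu_L=\mu_L(A,B,C)$ in $(0,\mu_H)$ for which $W^u$ and $W^s$ form a homoclinic loop as in case {\em b)}. The equation {\em(\ref{eq})} has limit cycles if and only if $T$ is equivalent to a matrix {\em(\ref{nf})} with
\[
B>0\qquad\mbox{and}\qquad \mu_L<\mu<\mu_H .
\]
\label{exist}
\end{theorem}

\begin{remark}
For $A=B=2$ we have $x_m=1$ and $\mu_H=1$. So for every $C>0$ the bound in Theorem \ref{main} is attained when $\mu$ is slightly less than $1$. We have no closed formula for $\mu_L$.
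\end{remark}

\subsection{Earlier Work}
The existence of small limit cycles near a Hopf bifurcation is due to Llibre and Pessoa \cite{LP2}. They found them in one of their two families, and conjectured that the other family has none. Theorem \ref{exist} is a criterion for every $T$; we have not rewritten it in the coefficients of those families. The argument for Lemma \ref{sep} ii) is the usual one for rotated vector fields \cite{Duff}, applied below the isocline only.

\section{A Sinking Body}
\label{sinksec}

\subsection{The Attractors}
A rigid body of any shape and mass distribution, which sinks in an unbounded fluid in the Stokes approximation, has an angular velocity that depends linearly on the direction $u$ of gravity. In body coordinates this reads $\omega=Tu$, with $T$ constant and in general not symmetric. The equation $\dot u=u\times\omega$ is then (\ref{eq}). Singular points correspond to steady screw motions, and periodic orbits to motions in which the tilt of the body varies periodically.

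\begin{corollary}
The equation {\em(\ref{eq})} has at most one attracting periodic orbit. If it has one, then its singular points are two sinks, two sources and two saddles, all hyperbolic. Every solution outside a finite union of orbits then converges to the attracting periodic orbit or to one of the two sinks.
\end{corollary}
\begin{proof}
The first statement is contained in Theorem \ref{main}. For the others we use (\ref{nf}) with $\mu_L<\mu<\mu_H$. If the equivalence reverses time, we compose it with the antipodal map. The points $\pm v$ are saddles, $O$ is a source and $-O$ is a sink. By Lemma \ref{dulac}, the singular points in the other two lunes are hyperbolic, and being antipodal they are a sink and a source.

The separatrix $W^u$ tends to the limit cycle in $L$. The formulas (\ref{slopes}) also hold at $\theta_\pm+\pi$, where $b<0$. They show that the other unstable separatrix of $v$ enters the lune $L'$ given by $\theta_+-\pi<\theta<\theta_-$, and that the other stable separatrix arrives through $-L'$. By the antipodal symmetry, the stable separatrices of $-v$ arrive through $-L$ and $-L'$. The flow enters $L'$ across both of its meridians, so $L'$ is positively invariant.

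It follows that no orbit runs from $v$ to a saddle. By symmetry there is no loop at $-v$, so there is no cycle of saddle connections. The Poincar\'e--Bendixson theorem now gives the last statement. The exceptional orbits are the sources, the repelling cycle, and the saddles with their stable separatrices.
\end{proof}

\begin{remark}
The results apply equally to every homogeneous quadratic system in $\R^3$ which conserves a positive definite quadratic form. Examples are three-mode truncations of ideal fluids, and the reduced equations of left invariant nonholonomic systems of geodesic type with a three-dimensional constraint space. On each positive energy level such a system has at most two limit cycles.
\end{remark}

\subsection{Earlier Work}
The reduction of the sinking body to (\ref{eq}), and the classification of its steady motions and their stability, can be found in Gonzalez, Graf and Maddocks \cite{GGM}. For a review of the physics see Witten and Diamant \cite{WD}.

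\end{document}
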